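# An elementary proof that $E_7$ is an exotic holonomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chi, Merkulov and Schwachhöfer proved that three forms of $E_7$ are holonomy groups of torsion-free connections. They also proved that such connections are analytic, have finite-dimensional moduli, and always have local symmetries. We give a short, self-contained proof of their whole theorem. Existence follows by differentiating a closed formula. The two Bianchi identities are solved by inspecting one weight space each. The rest follows from one ordinary differential equation.

## 1. Introduction

Let $H\subset GL(V)$ be one of the following connected groups, with $V=\mathbb F^{56}$:

- $E_7^{(5)}=E_{7(7)}$ or $E_7^{(7)}=E_{7(-25)}$, with $\mathbb F=\mathbb R$;
- $E_7^{\mathbb C}$, with $\mathbb F=\mathbb C$, so that $V\cong\mathbb R^{112}$.

Its Lie algebra $\mathfrak h$ has dimension 133 over $\mathbb F$. Manifolds and connections are real and smooth, also when $\mathbb F=\mathbb C$.

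**Theorem** (Chi–Merkulov–Schwachhöfer [CMS1]).

**(i)** *$H$ is the holonomy group of a torsion-free affine connection on a ball in $V$.*

*Let $\nabla$ be any torsion-free affine connection whose restricted holonomy group is $H$, or is merely contained in $H$. Then:*

**(ii)** *$\nabla$ is real analytic.*

**(iii)** *Up to isomorphism, all germs of such connections belong to one analytic family with 190 parameters in $\mathbb F$. So their moduli space is finite dimensional.*

**(iv)** *Near every point, $\nabla$ has a nonzero infinitesimal automorphism. So its local symmetry group has positive dimension.*

### Previous proofs

The known proofs have two parts: finding all algebraic curvature tensors with values in $\mathfrak h$, and producing connections.

The original proof [CMS1] does the first part with twistor theory and the Bott–Borel–Weil theorem. It does the second with symplectic realizations of a deformed Poisson structure [CMS2]. Merkulov and Schwachhöfer [MS] extended this to all symplectic holonomies. Schwachhöfer [S] later reproved their classification by classical representation theory.

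The simplest approach I know is that of Cahen and Schwachhöfer [CS]. They obtain the connections as local quotients of a homogeneous contact manifold of $E_8$, and prove that every connection arises in this way. This gives (ii)–(iv) in a sharper form [CS, Corollary C], which is not reproved here. Their argument takes the curvature space from earlier computations [CS, Theorem 2.11].

Čap and Salač [ČS] reproved several results of [CS] using parabolic geometry and Kostant's theorem. Panák and Žádník [PŽ] made the construction more explicit for three classical families, which do not include $E_7$.

### What is new

The two main steps are replaced by the following arguments, which to my knowledge are new.

1. **Existence by a closed formula (§3).** We write down a coframe and a connection form on a ball in $V$, and check in a few lines that the torsion vanishes. No Poisson structure, $E_8$, quotient or integrability theorem is used.
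2. **The Bianchi identities in one weight space each (§4).** Every nonzero $E_7$-module has either $0$ or the highest weight of $V$ among its weights. This reduces each identity to a few linear equations in eight unknowns. No cohomology, tensor product decomposition or holonomy classification is used.

The remaining ideas are known, and we include their proofs. Lemma 2 is the classical identity of Freudenthal triple systems. The tensors $R_A$, the system in §5 and the parity argument for (iv) come from [CMS1, CMS2], following Bryant [Br]; see also [CS]. Testing the Bianchi identity on weight vectors is a standard device [MS, S]. Integrating structure equations along geodesics is É. Cartan's method. I found the formula in §3 by writing a special case of the quotients of [CS] in Heisenberg coordinates.

We assume only textbook material:

- basic representation theory, and the standard description of $V$ recalled in §2 [OV];
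- the structure equations, the Bianchi and Ricci identities, the holonomy reduction, and the fact that curvature takes values in the holonomy algebra [KN];
- the analytic dependence of solutions of analytic ODEs on initial values and parameters.

## 2. The representation

The module $V$ is absolutely irreducible and has an invariant $\mathbb F$-bilinear symplectic form $\omega$. Let $\langle\,,\rangle$ be the multiple of the Killing form for which the roots have square length 4. If $\mathbb F=\mathbb R$, we complexify whenever we speak of roots and weights.

Identify a Cartan subalgebra $\mathfrak t$ with its dual. It is spanned by vectors $e_1,\dots,e_8$ with
$$\sum e_i=0,\qquad \langle e_i,e_j\rangle=2\delta_{ij}-\tfrac14 .$$
Write $e_I=\sum_{i\in I}e_i$. The roots are the $e_i-e_j$ with $i\ne j$ and the $e_I$ with $|I|=4$. The weights of $V$ are the 56 vectors $\pm e_{ij}$. They have multiplicity one and form one Weyl orbit.

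Choose root vectors $E_\alpha$ and weight vectors $v_\mu$. We use two facts. The first is read off from the lists, and the second is $\mathfrak{sl}_2$-theory.

**(W1)** Weights of $V$ satisfy $\langle\mu,\mu\rangle=3$, and $\langle\mu,\nu\rangle=\pm1$ for $\nu\neq\pm\mu$. Call $\mu,\nu$ *adjacent* if $\langle\mu,\nu\rangle=-1$. The roots are exactly the sums of two adjacent weights. If $\langle\mu,\nu\rangle>0$, then $\mu+\nu$ is neither a root nor $0$.

**(W2)** Let $v\ne0$ have weight $\nu$ in any finite-dimensional module, and let $\alpha$ be a root. Then $\langle\alpha,\nu\rangle$ is an even integer. If it is negative, then $E_\alpha v\neq0$.

Put $\lambda=e_{12}$ and $v_\pm=v_{\pm\lambda}$, scaled so that $\omega(v_+,v_-)=1$.

Define a product $\circ:V\times V\to\mathfrak h$ by
$$\langle B,x\circ y\rangle=\omega(Bx,y)\qquad(B\in\mathfrak h).$$
It is symmetric and equivariant, and $v_+\circ v_-=\lambda$. If $u\circ V=0$, then $\mathfrak hu=0$, so $u=0$. For $A\in\mathfrak h$ put
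$$R_A(x,y)=2\omega(x,y)A+Ax\circ y-x\circ Ay .$$

If $A\in\mathfrak t$ and $\mu,\nu$ are adjacent, then
$$R_A(v_\mu,v_\nu)=\langle\mu-\nu,A\rangle\,v_\mu\circ v_\nu,\qquad v_\mu\circ v_\nu\neq0. \tag{1}$$
The product is nonzero because, by (W2), $E_{-\mu-\nu}v_\mu$ is a nonzero multiple of $v_{-\nu}$.

**Lemma 1.** *Over $\mathbb C$, the map $A\mapsto R_A(v_+,v_-)$ is a bijection of $\mathfrak h$, and restricts to a bijection of $\mathfrak t$.*

*Proof.* On $\mathfrak t$ it is $A\mapsto 2A+2\langle\lambda,A\rangle\lambda$, with eigenvalues 2 and 8. For a root $\alpha$, equivariance gives
$$E_\alpha v_+\circ v_-+v_+\circ E_\alpha v_-=[E_\alpha,\lambda]=-\langle\alpha,\lambda\rangle E_\alpha. \tag{2}$$
If $\langle\alpha,\lambda\rangle\ge0$, then $E_\alpha v_+=0$, since $\lambda+\alpha$ is too long to be a weight. Likewise $E_\alpha v_-=0$ if $\langle\alpha,\lambda\rangle\le0$. Hence $R_{E_\alpha}(v_+,v_-)=(2+|\langle\alpha,\lambda\rangle|)E_\alpha$. ∎

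**Lemma 2.** *For all $x,y,z\in V$,*
$$(x\circ y)z-(x\circ z)y=\omega(x,y)z-\omega(x,z)y-2\omega(y,z)x. \tag{3}$$

*Proof.* We may work over $\mathbb C$. First take $x=v_+$, $y=v_-$, $z=v_\mu$, so that $(x\circ y)z=\langle\lambda,\mu\rangle z$.

- If $\langle\lambda,\mu\rangle$ is 3 or 1, then $x\circ z=0$, and both sides equal $\langle\lambda,\mu\rangle z$.
- If it is $-1$, scale $E=E_{\lambda+\mu}$ so that $z=Ey$. Then $x\circ z=-2E$ by (2), and both sides equal $z$.
- If it is $-3$, then $z=y$ and both sides vanish.

So the difference $D$ of the two sides is an equivariant trilinear map with $D(v_+,v_-,V)=0$. Order the roots so that $\lambda$ is the highest weight. The positive root vectors kill $v_+$ and generate $V$ from $v_-$, so $D(v_+,V,V)=0$. Thus the submodule $\{x: D(x,V,V)=0\}$ is nonzero, and equals $V$. ∎

## 3. Existence: proof of (i)

Our convention is $(\beta\wedge\gamma)(x,y)=\beta(x)\gamma(y)-\beta(y)\gamma(x)$.

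Fix $A\in\mathfrak h$. Let $v$ be the position vector on $V$, and put
$$q=1+\omega(Av,v),\qquad \kappa=\frac{\omega(v,dv)}{q},\qquad p=\frac{Av}{\sqrt q},$$
$$\boxed{\ \theta=\frac{dv+\kappa\,Av}{\sqrt q},\qquad \eta=\kappa A+p\circ\theta.\ }$$
On a small ball about $0$, the form $\theta$ is a $V$-valued coframe, equal to the identity at $0$, and $\eta$ is an $\mathfrak h$-valued 1-form. Let $\nabla$ be the connection with connection form $\eta$ in this coframe:
$$\theta(\nabla_XY)=X(\theta(Y))+\eta(X)\theta(Y).$$

**Proposition 3.** *The connection $\nabla$ is torsion-free, and its curvature at $0$ is $R_A$.*

*Proof.* We have $dq=2\omega(Av,dv)$, so $\omega(p,\theta)=dq/(2q)$. The 2-form $\Omega(x,y)=\omega(\theta(x),\theta(y))$ satisfies
$$q\,\Omega=\omega+\tfrac12\kappa\wedge dq .$$
Since $d(q\kappa)=2\omega$, this says that $d\kappa=2\Omega$. Therefore
$$d\theta=-\omega(p,\theta)\wedge\theta+2\Omega\,p-\kappa\wedge A\theta .$$
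By (3), $(p\circ\theta)\wedge\theta=\omega(p,\theta)\wedge\theta-2\Omega\,p$. So the torsion $d\theta+\eta\wedge\theta$ vanishes.

At $0$ we have $\kappa=0$, $p=0$ and $\eta=0$. The curvature there is
$$d\eta(x,y)=2\omega(x,y)A+Ax\circ y-Ay\circ x=R_A(x,y).\qquad∎$$

Now take $A$ in a Cartan subalgebra of $\mathfrak h$, with $\langle\mu-\nu,A\rangle\neq0$ for all adjacent $\mu,\nu$. This excludes only finitely many proper subspaces. By (1) and (W1), the complex span of the values of $R_A$ contains every root vector. Hence these values generate $\mathfrak h$ as a real Lie algebra. (If $\mathbb F=\mathbb C$, their real span is already complex.)

The holonomy algebra contains these values. The holonomy group lies in $H$, because $\eta$ takes values in $\mathfrak h$. As $H$ is connected, the holonomy group is $H$. This proves (i). ∎

## 4. The Bianchi identities

**Lemma 4.** *Let $N'\subset N$ be finite-dimensional complex $\mathfrak e_7$-modules. If $N'$ contains all vectors of $N$ of weights $0$ and $\lambda$, then $N'=N$.*

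*Proof.* Otherwise let $\nu$ be a shortest weight of $N/N'$. If $\langle\alpha,\nu\rangle\le-4$ for some root $\alpha$, then $\nu+\alpha$ is a shorter weight, by (W2). So $\langle\alpha,\nu\rangle\in\{0,\pm2\}$ for all roots.

The roots $e_i-e_j$ now show that $\nu=e_I$ for some $I$. The other roots show that $|I|$ is even and is not 4. So $\nu$ is $0$ or is Weyl-conjugate to $\lambda$. But neither $0$ nor $\lambda$ is a weight of $N/N'$. ∎

Write $\mathfrak S$ for the cyclic sum over $x,y,z$.

**Proposition 5.**

(a) *If $R:V\times V\to\mathfrak h$ is real-bilinear and skew, and $\mathfrak S\,R(x,y)z=0$, then $R=R_A$ for a unique $A\in\mathfrak h$.*

(b) *If $S:V\to\mathfrak h$ is real-linear and $\mathfrak S\,R_{S(x)}(y,z)=0$, then $S(x)=u\circ x$ for a unique $u\in V$.*

*Proof.* Uniqueness was shown in §2. In Steps 1 and 2 we treat complex-linear tensors on $\mathbb C^{56}$. This settles the case $\mathbb F=\mathbb R$, by complexifying and taking real parts. Step 3 completes the case $\mathbb F=\mathbb C$.

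**Step 1: part (a).** The solutions $R$ form a module. By Proposition 3, each $R_A$ is the curvature of a torsion-free connection, so the $R_A$ form a submodule. All weights of $\Lambda^2V^*\otimes\mathfrak h$ have even product with $\lambda$, so $\lambda$ is not one of them.

By Lemma 4 we may therefore assume that $R$ has weight 0. This means that $R(v_\mu,v_\nu)$ has weight $\mu+\nu$. In particular it vanishes if $\langle\mu,\nu\rangle>0$, and
$$h_\mu:=R(v_\mu,v_{-\mu})=-h_{-\mu}$$
lies in $\mathfrak t$. By Lemma 1 we may subtract some $R_A$ with $A\in\mathfrak t$ and assume $h_\lambda=0$. We show that then $R=0$.

For adjacent $\mu,\nu$, the Bianchi identity on $v_\mu,v_{-\mu},v_\nu$ reads
$$\langle\nu,h_\mu\rangle v_\nu=R(v_\mu,v_\nu)v_{-\mu}.$$
Since $\langle\mu+\nu,-\mu\rangle<0$, (W2) gives
$$R(v_\mu,v_\nu)=0\iff\langle\nu,h_\mu\rangle=0. \tag{4}$$
In particular, $R(v_\lambda,v_\nu)=0$ for every $\nu$ adjacent to $\lambda$.

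Take $\mu=-e_{13}$. It is adjacent to $\lambda$, so $\langle\lambda,h_\mu\rangle=0$ by (4). Next let $\nu$ be $e_{3k}$ or $-e_{2k}$, with $k\ge4$. Then $\nu$ is adjacent to both $\lambda$ and $\mu$. The Bianchi identity on $v_\mu,v_\nu,v_\lambda$ reduces to $R(v_\mu,v_\nu)v_\lambda=0$. Since $\langle\mu+\nu,\lambda\rangle<0$, (W2) and (4) give $\langle\nu,h_\mu\rangle=0$.

Thus the numbers $a_i=\langle e_i,h_\mu\rangle$ satisfy
$$a_1+a_2=0,\qquad a_2+a_k=a_3+a_k=0\quad(k\geq4).$$
Their sum is then $-4a_2$. It is also $0$, so all the $a_i$ vanish.

We have shown that $h_{e_{12}}=0$ implies $h_{e_{13}}=0$. The argument works with any three distinct indices in place of $1,2,3$. Repeating it shows that every $h_\mu$ vanishes, and then $R=0$ by (4).

**Step 2: part (b).** Rearranging the cyclic sum gives
$$\mathfrak S\,R_{S(x)}(y,z)=\mathfrak S\big[2\omega(y,z)S(x)+x\circ(S(y)z-S(z)y)\big].$$
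For $S(x)=u\circ x$, identity (3) turns this into
$$\mathfrak S\big[\omega(u,y)\,x\circ z-\omega(u,z)\,x\circ y\big]=0 .$$
So the maps $x\mapsto u\circ x$ form a submodule of the module of solutions. All weights of $V^*\otimes\mathfrak h$ have odd product with $\lambda$, so $0$ is not one of them.

By Lemma 4 we may assume that $S$ has weight $\lambda$. Then $A:=S(v_-)$ lies in $\mathfrak t$, and $S(v_\mu)=0$ whenever $\langle\lambda,\mu\rangle>0$.

Take $\mu=e_{1k}$ and $\nu=e_{2l}$ with distinct $k,l\ge3$. The hypothesis on $v_-,v_\mu,v_\nu$ reduces to $R_A(v_\mu,v_\nu)=0$. By (1), the numbers $a_i=\langle e_i,A\rangle$ satisfy $a_1+a_k=a_2+a_l$. Exchanging $k$ and $l$ gives $a_1=a_2$ and $a_3=\dots=a_8$. So $A$ is a multiple of $\lambda=v_+\circ v_-$.

After subtracting a multiple of $x\mapsto v_+\circ x$, we have $S(v_+)=S(v_-)=0$. The hypothesis on $x,v_+,v_-$ now reads $R_{S(x)}(v_+,v_-)=0$. So $S=0$ by Lemma 1.

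**Step 3: for $\mathbb F=\mathbb C$, complex linearity is automatic.** In (a), fix $z$ and put $T(x)=R(x,iz)-iR(x,z)$. Subtract $i$ times the Bianchi identity on $x,y,z$ from the one on $x,y,iz$. This gives $T(x)y=T(y)x$, so $T$ is complex-linear.

For any complex-linear form $\ell$, the tensor $\ell\wedge T$ then satisfies the Bianchi identity. By Step 1 it equals some $R_A$. Given $y$, choose $\ell\neq0$ vanishing on $v_+$, $v_-$ and $y$. Then $A=0$ by Lemma 1, so $\ell(x)T(y)=0$ for all $x$. Thus $T=0$, and $R$ is complex-bilinear.

In (b), the expression $R_{S(x)}(y,z)=-R_{S(y)}(z,x)-R_{S(z)}(x,y)$ is complex-linear in $x$. Hence so is $S(x)$, by Lemma 1. ∎

## 5. The derivatives of the curvature

Let $\nabla$ be as in (ii)–(iv). We work over a simply connected open set. There we have a principal $H$-bundle $P$ of frames $b:V\to T_mM$ that is preserved by parallel transport. From now on, $\theta$ and $\eta$ denote its tautological form and its connection form.

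Tensor fields are equivariant functions on $P$. For $x\in V$, let $\nabla_x$ be differentiation along the vector field on which $\theta=x$ and $\eta=0$.

**Proposition 6.** *The curvature is $R_A$ for a smooth equivariant function $A:P\to\mathfrak h$. There are a smooth equivariant function $u:P\to V$ and a constant $c\in\mathbb F$ such that*
$$\nabla_xA=u\circ x,\qquad \nabla_xu=fx-A^2x,\qquad\text{where } f=c-\langle A,A\rangle. \tag{5}$$

*Proof.* The two Bianchi identities and Proposition 5 give $A$, $u$ and the first equation. Both functions are smooth and equivariant, because the linear maps $A\mapsto R_A$ and $u\mapsto u\circ(\cdot)$ are injective and equivariant. We now apply the Ricci identity
$$\nabla_x\nabla_ys-\nabla_y\nabla_xs=R_A(x,y)\cdot s$$
to $s=A$ and to $s=u$.

For $s=A$ it gives
$$\nabla_xu\circ y-\nabla_yu\circ x=[R_A(x,y),A]=A^2y\circ x-A^2x\circ y .$$
So $Lx:=\nabla_xu+A^2x$ satisfies $Lx\circ y=Ly\circ x$. It follows that $L$ is $\mathbb F$-linear, and that $\mathfrak S[(Lx\circ y)z-(Lx\circ z)y]=0$. By (3),
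$$\mathfrak S\,\omega(y,z)Lx\in\operatorname{span}_{\mathbb F}(x,y,z).$$
Given $x\ne0$, take $y,z$ that are $\omega$-orthogonal to $x$, with $\omega(y,z)=1$. Then $Lx\in\operatorname{span}_{\mathbb F}(x,y,z)$. Using two mutually orthogonal such pairs, we get $Lx\in\mathbb Fx$. Hence $L$ is a scalar $f$. This is the second equation, and $f$ is constant on the fibres of $P$ by equivariance.

For $s=u$ the Ricci identity now gives
$$\begin{aligned}(\nabla_xf)y-(\nabla_yf)x={}&2\omega(x,y)Au+A\big[(u\circ x)y-(u\circ y)x\big]\\&+\big[(x\circ u)Ay-(x\circ Ay)u\big]-\big[(y\circ u)Ax-(y\circ Ax)u\big].\end{aligned}$$
Apply (3) to the three brackets. The multiples of $Au$, $Ax$, $Ay$ and $u$ cancel, leaving $2\omega(u,Ax)y-2\omega(u,Ay)x$. Therefore
$$\nabla_xf=2\omega(u,Ax)=-2\langle A,u\circ x\rangle=-\nabla_x\langle A,A\rangle,$$
and $f+\langle A,A\rangle$ is constant. ∎

## 6. Proof of (ii), (iii) and (iv)

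Put
$$J=(A,u,c):P\to\mathcal E:=\mathfrak h\oplus V\oplus\mathbb F,\qquad \dim_{\mathbb F}\mathcal E=190 .$$
Each frame $b\in P$ gives normal coordinates $\exp_b(v):=\exp(bv)$.

**Proposition 7.** *There is a real-analytic function $\Gamma$ on a neighbourhood of $\{0\}\times\mathcal E$ in $V\times\mathcal E$, depending only on $H$, such that the Christoffel symbols of $\exp_b^*\nabla$ near $0$ are $\Gamma(v,J(b))$.*

*Proof.* Let $\sigma(v)\in P$ be the parallel transport of $b$ along $t\mapsto\exp_b(tv)$, $0\le t\le 1$. Put $\Phi(t,v)=\sigma(tv)$. Then $\theta(\partial_t\Phi)=v$ and $\eta(\partial_t\Phi)=0$.

For $w\in V$ put $X=\theta(\partial_w\Phi)$ and $Y=\eta(\partial_w\Phi)$, where $\partial_w$ differentiates the variable $v$ in the direction $w$. Evaluate the torsion $d\theta+\eta\wedge\theta$ and the curvature $d\eta+\eta\wedge\eta$ on $(\partial_t\Phi,\partial_w\Phi)$. Together with (5), this gives
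$$\dot X=w+Yv,\qquad \dot Y=R_A(v,X),\qquad \dot A=u\circ v,\qquad \dot u=\big(c-\langle A,A\rangle-A^2\big)v .$$
At $t=0$ we have $X=0$, $Y=0$ and $(A,u,c)=J(b)$.

This is a fixed polynomial ODE, and $X,Y$ depend linearly on $w$. For $v=0$ the solution exists for all $t$. So it exists on $[0,1]$ for $(v,J(b))$ in a neighbourhood of $\{0\}\times\mathcal E$, and depends analytically on these data.

At $t=1$ we have $X=(\sigma^*\theta)_v(w)$ and $Y=(\sigma^*\eta)_v(w)$. These are a coframe, equal to the identity at $v=0$, and the connection form in that coframe. They determine the Christoffel symbols analytically. ∎

**Proof of (ii).** By Proposition 7, the connection is analytic in a normal chart about each point. A transition map $\varphi$ between two such charts is an isomorphism of analytic connections. Near any point $m$ it equals $\exp_{\varphi(m)}\circ\, d\varphi_m\circ\exp_m^{-1}$, so it is analytic. These charts therefore form an analytic atlas in which $\nabla$ is analytic. ∎

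**Proof of (iii).** By Proposition 7, every germ is isomorphic to a member of the analytic family $\Gamma(\cdot,j)$, $j\in\mathcal E$. In particular, two germs that have frames with the same value of $J$ are isomorphic. ∎

**Proof of (iv).** Fix $b\in P$, and identify $T_bP$ with $\mathfrak h\oplus V$ by $(\eta,\theta)$. For $W=(B,x)$, equivariance and (5) give
$$dA(W)=[A,B]+u\circ x,\qquad du(W)=-Bu+fx-A^2x .$$
Pair these with a second vector $(C,y)$:
$$\langle dA(W),C\rangle+\omega(du(W),y)=\langle A,[B,C]\rangle+\omega(Cu,x)-\omega(Bu,y)+f\omega(x,y)+\omega(Ax,Ay).$$
The right side is a skew $\mathbb F$-bilinear form on a space of odd dimension $133+56=189$. So its kernel contains some $W\neq0$. For this vector, $dJ(W)=0$.

Choose a curve $b_s$ in $P$ with $b_0=b$ and initial velocity $W$. Near the base point put
$$\psi_s=\exp_{b_s}\circ\exp_b^{-1},\qquad Z=\partial_s\psi_s\big|_{s=0}.$$
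In the normal coordinates of $b$, the connection $\psi_s^*\nabla$ has Christoffel symbols $\Gamma(v,J(b_s))$. Their $s$-derivative at $0$ vanishes, because $dJ(W)=0$. Hence $\mathcal L_Z\nabla=0$.

Finally, $d\psi_s$ carries $b$ to $b_s$. So the natural lift of $Z$ to the frame bundle has the value $W\neq0$ at $b$, and the germ of $Z$ is nonzero. Its flow is a nontrivial local one-parameter group of symmetries. ∎

## References

[Br] R. Bryant, *Two exotic holonomies in dimension four, path geometries, and twistor theory*, Proc. Sympos. Pure Math. 53 (1991), 33–88.

[CS] M. Cahen, L. Schwachhöfer, *Special symplectic connections*, J. Differential Geom. 83 (2009), 229–271; arXiv:math/0402221.

[ČS] A. Čap, T. Salač, *Parabolic conformally symplectic structures I, II*, arXiv:1605.01161 and arXiv:1605.01897.

[CMS1] Q.-S. Chi, S. Merkulov, L. Schwachhöfer, *Exotic holonomies $E_7^{(a)}$*, arXiv:dg-ga/9607004.

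[CMS2] Q.-S. Chi, S. Merkulov, L. Schwachhöfer, *On the existence of infinite series of exotic holonomies*, Invent. Math. 126 (1996), 391–411.

[KN] S. Kobayashi, K. Nomizu, *Foundations of Differential Geometry*, Vol. I, Interscience, 1963, Chapters II, III and VI.

[MS] S. Merkulov, L. Schwachhöfer, *Classification of irreducible holonomies of torsion-free affine connections*, Ann. of Math. 150 (1999), 77–149; arXiv:math/9907206.

[OV] A. Onishchik, E. Vinberg, *Lie Groups and Algebraic Groups*, Springer, 1990.

[PŽ] M. Panák, V. Žádník, *Remarks on special symplectic connections*, arXiv:0804.0339.

[S] L. Schwachhöfer, *Connections with irreducible holonomy representations*, Adv. Math. 160 (2001), 1–80.
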